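\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\area}{area}
\newcommand{\gb}{\bar g}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dd}{\,d}
\newcommand{\Sph}{\mathbb S}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\DR}{D R_{\gb}}
\newcommand{\DDR}{D^2R_{\gb}}
\newcommand{\DHg}{D H_{\gb}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\allowdisplaybreaks[2]
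\title[Local rigidity of spherical caps]{A Short Proof of Local
Scalar-Curvature Rigidity of Spherical Caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $B(\delta)\subset\mathbb S^n$, $n\geq3$, be a round geodesic ball of
radius $\delta<\pi/2$. Gong and Wei proved that a small $C^{2,\alpha}$
perturbation of its metric which keeps the boundary metric, and lowers
neither the scalar curvature nor the boundary mean curvature, is a change
of coordinates fixing the boundary. We give a short proof that does not
use spherical harmonics.

A variation is extended to the hemisphere and made trace-free by solving a
Stokes system. On the kernel of the linearized curvatures, the
Brendle--Marques form then becomes a sum of squares plus the second
variation of the area of the equator in a volume-preserving direction.
The same proof applies to every compact smooth domain with connected
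boundary in the open hemisphere.
\end{abstract}
\maketitle

\section{Introduction}
A domain in the round sphere is locally rigid if every small deformation
that keeps the boundary metric, other than a change of coordinates, lowers
the scalar curvature or the boundary mean curvature somewhere. Brendle,
Marques, and Neves \cite{bmn} showed that the hemisphere is not locally
rigid, and used this to disprove Min-Oo's conjecture. Gong and Wei
\cite{gw} recently showed that every smaller geodesic ball is locally
rigid. This paper gives a shorter proof of their theorem.

Write $\gb$ for the unit round metric on $\Sph^n$, and put
\[
\lambda=x_{n+1},\qquad M=\{\lambda\geq0\},\qquad \Gamma=\partial M,
\qquad B(\delta)=\{\lambda\geq\cos\delta\}.
\]
Let $\Omega\subset\Sph^n$ be a compact domain with smooth boundary
$\Sigma$. A metric $g$ on $\Omega$ induces a metric $g^T$ on $\Sigma$,
and $H(g)$ denotes the mean curvature of $\Sigma$ for the outward normal.
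As in \cite{gw}, $g$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
R(g)\geq n(n-1)\quad\hbox{in }\Omega,\qquad
g^T=\gb^T,\qquad H(g)\geq H(\gb)\quad\hbox{on }\Sigma.
\end{equation}
For $\Omega=B(\delta)$ one has $H(\gb)=(n-1)\cot\delta$.

Brendle and Marques \cite{bm} obtained local rigidity of $B(\delta)$ for
$\cos\delta\geq2/\sqrt{n+3}$. They expanded a weighted integral of the
curvature defects in divergence gauge, and their restriction makes the
boundary terms of the resulting quadratic form $Q$ nonnegative. Cox, Miao,
and Tam \cite{cmt} reached larger radii by estimating those terms. Gong
and Wei removed the restriction. They proved that $Q$ is positive on the
joint kernel of the linearized curvatures by treating scalar, vector, and
tensor harmonics separately, extended this to weak solutions by an
approximation in each mode, and concluded by compactness.

\begin{theorem}[Gong--Wei {\cite[Theorem~1.1]{gw}}]\label{thm:main}
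For $n\geq3$, $\delta\in(0,\pi/2)$, and $\alpha\in(0,1)$, there exists
$\varepsilon=\varepsilon(n,\delta,\alpha)>0$ such that every admissible
$C^{2,\alpha}$ metric $g$ on $B(\delta)$ with
$\norm{g-\gb}_{C^{2,\alpha}}<\varepsilon$ satisfies
\[
\phi^*g=\gb,\qquad \phi|_\Sigma=\id
\]
for some $C^{3,\alpha}$ diffeomorphism $\phi$ of $B(\delta)$.
\end{theorem}

The statement is false for $\delta=\pi/2$ by \cite[Corollary~15]{bmn}.
Closeness to $\gb$ cannot be dropped for $\delta$ near $\pi/2$
\cite[Theorem~7]{bmn}, although Zhang and Zhao \cite{zhangzhao} showed
that it can be dropped for very small caps.

Our argument does not use the symmetry of the cap, so it proves the
following statement with no extra work.

\begin{theorem}\label{thm:domain}
Theorem~\ref{thm:main} holds, with
$\varepsilon=\varepsilon(\Omega,\alpha)$, when $B(\delta)$ is replaced by
any compact domain $\Omega\subset\{\lambda>0\}$ with smooth connected
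boundary.
\end{theorem}

Domains other than balls were considered earlier by Miao and Tam
\cite{miaotam}, under a condition on the second fundamental form of the
boundary.

The proof moves the boundary from $\Sigma$ to the equator, where the
weight $\lambda$ vanishes. Up to a change of gauge and an approximation,
a variation $h$ with $h^T=0$ is a tensor $w$ supported in the interior of
$\Omega$. We extend $w$ by zero to $M$ and choose a vector field $X$ so
that $k=w+\Lie_X\gb$ satisfies
\[
\tr k=0,\qquad \divg k=dp\quad\hbox{in }M,\qquad
k(\nu,\cdot)=p\,\gb(\nu,\cdot)\quad\hbox{on }\Gamma
\]
for some function $p$. This is the Stokes system with traction-free
boundary and pressure $p$. The field $X$ moves the equator with normal
speed $f=\ip X\nu$. If the linearized scalar and mean curvatures of $h$
vanish, then
\begin{equation}\label{eq:intro-identity}
Q(h)=\frac14\int_M\lambda\bigl(\abs{\nabla k}^2+2\abs k^2+3np^2\bigr)\dd v
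+\int_\Gamma\bigl(\abs{\nabla_\Gamma f}^2-(n-1)f^2\bigr)\dd\sigma,
\qquad \int_\Gamma f\dd\sigma=0.
\end{equation}
The second integral is nonnegative by the Poincar\'e inequality on
$\Gamma$. For general $h$ the identity has one more term, which contains
the linearized curvatures as a factor. Keeping that term gives a coercive
estimate, and rigidity follows by absorption.

\begin{remark}
Several ingredients come from earlier work. Integration against a static
potential goes back to Fischer and Marsden \cite{fm}. The divergence gauge
and the functional $\cD$ of Section~\ref{sec:prelim} are those of
\cite{bm}. The functional $\cF$ of Section~\ref{sec:hemisphere}, and the
evaluation of its Hessian on Lie derivatives by the second variation of
area, come from \cite[Propositions~9 and~11]{bmn}, where they serve to
construct counterexamples. Control of the mean of $\tr h$ by the curvature
defects appears in \cite{cmt}. The idea of changing gauge in $Q$ on the
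joint kernel of the linearized curvatures is taken from \cite{gw}, though
no result of that paper is used. The variational solution of the Stokes
system is classical \cite[Chapter~IV]{bf}. Our contribution is the use of
this gauge on the hemisphere and the identity \eqref{eq:intro-identity}.
\end{remark}

Section~\ref{sec:prelim} collects the curvature expansions and the
divergence gauge. Section~\ref{sec:hemisphere} constructs the Stokes gauge
and computes the Hessian of $\cF$ in it. Section~\ref{sec:coercive}
derives the coercive estimate, and Section~\ref{sec:nonlinear} completes
the proof.

From now on $\Omega$ is as in Theorem~\ref{thm:domain}; the reader may
take $\Omega=B(\delta)$. All norms, derivatives, traces, and measures are
round, and $\Delta=\tr\nabla^2$. Constants depend only on $\Omega$ and
$\alpha$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and linear estimates}
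The outward unit normal of $\Sigma$ or $\Gamma$ is denoted by $\nu$.
Repeated indices are summed in an orthonormal frame, and the index $a$ is
tangential to the boundary. For a symmetric tensor $h$, put
\[
\tau=\tr h,\qquad W=\divg h-d\tau,\qquad \xi=h_{\nu a}e_a.
\]
We use throughout that $\Hess\lambda=-\lambda\gb$.

We need three standard linear estimates. First, if $T$ is a smooth vector
field tangent to $\Sigma$, then $T$ maps $H^{1/2}(\Sigma)$ to
$H^{-1/2}(\Sigma)$. By the trace theorem,
\begin{equation}\label{eq:tangential}
\Bigl|\int_\Sigma u_1\,T(u_2)\dd\sigma\Bigr|
\leq C_T\norm{u_1}_{H^1(\Omega)}\norm{u_2}_{H^1(\Omega)}.
\end{equation}

Second, on a compact connected smooth domain $A\subset M$, Korn's
inequality holds in the form
\begin{equation}\label{eq:korn}
\min_K\norm{X-K}_{H^{j+1}(A)}\leq C_A\norm{\Lie_X\gb}_{H^j(A)}
\qquad(j=0,1),
\end{equation}
where $K$ ranges over the Killing fields of $\Sph^n$. For $j=0$ this is
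Korn's second inequality \cite{nitsche} in a stereographic chart, combined
with Rellich's theorem. The case $j=1$ follows because
$2\nabla_i\nabla_jX_l=\nabla_iS_{jl}+\nabla_jS_{il}-\nabla_lS_{ij}+O(\abs X)$
for $S=\Lie_X\gb$.

Third, the operator
\[
LY=\divg\Lie_Y\gb=\Delta Y+\nabla\divg Y+(n-1)Y
\]
is strongly elliptic and formally self-adjoint. If $LY=0$ and
$Y|_\Sigma=0$, integration by parts shows that $Y$ is Killing, and hence
zero. The Dirichlet problem for $L$ on $\Omega$ is therefore uniquely
solvable in Sobolev and H\"older spaces \cite{adn}, and
\begin{equation}\label{eq:dirichlet}
\norm Y_{H^2(\Omega)}\leq
C\bigl(\norm{LY}_{L^2(\Omega)}+\norm Y_{H^{3/2}(\Sigma)}\bigr).
\end{equation}

\subsection{Curvature expansions and the static identity}
Let $g=\gb+h$ with $\abs h\leq1/2$. We quote two pointwise Taylor
expansions \cite[Propositions~4 and~5]{bm}. The first is
\begin{equation}\label{eq:R}
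R(g)-n(n-1)=\divg V-(n-1)\tau+q(h)
+O\bigl(\abs h\abs{\nabla h}^2+\abs h^3\bigr),
\end{equation}
where $V^i=g^{im}g^{jl}(\nabla_lh_{jm}-\nabla_mh_{jl})$ and
\[
q(h)=(n-1)\abs h^2-\tfrac14\abs{\nabla h}^2
+\tfrac12\nabla_ih_{jl}\nabla_jh_{il}-\tfrac14\abs{d\tau}^2.
\]
The second, valid on $\Sigma$ when $h^T=0$, is
\begin{align}\label{eq:H}
2\bigl(H(g)-H(\gb)\bigr)={}&
\bigl(h_{\nu\nu}-\tfrac14h_{\nu\nu}^2+\abs\xi^2\bigr)H(\gb)\\
&+\bigl(1-\tfrac12h_{\nu\nu}\bigr)
\bigl(\nabla_\nu h_{aa}-2\nabla_ah_{a\nu}\bigr)
+O\bigl(\abs h^2\abs{\nabla h}+\abs h^3\bigr).\notag
\end{align}
Expanding the inverse metric gives $V=W+V_2(h)+O(\abs h^2\abs{\nabla h})$,
with
\[
V_2(h)_i=-h_{il}W_l+h_{jl}(\nabla_ih_{jl}-\nabla_jh_{il}).
\]
Hence the first two variations of scalar curvature are
\begin{equation}\label{eq:variations}
\DR(h)=\divg W-(n-1)\tau,\qquad
\DDR(h,h)=2q(h)+2\divg V_2(h).
\end{equation}
If $h^T=0$, then $\divg_\Sigma\xi=\nabla_ah_{a\nu}-H(\gb)h_{\nu\nu}$, so
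\eqref{eq:H} gives $2\DHg(h)=-W(\nu)-\divg_\Sigma\xi$.

For $h\in C^2$ with $h^T=0$, we combine the two linearizations into the
functional
\[
\Lambda_h(\varphi)=\int_\Omega\varphi\,\DR(h)\dd v
+2\int_\Sigma\varphi\,\DHg(h)\dd\sigma,
\qquad N(h)=\sup_{\norm\varphi_{H^1(\Omega)}\leq1}\abs{\Lambda_h(\varphi)},
\]
where $\varphi$ is smooth up to $\Sigma$.

\begin{lemma}\label{lem:static}
If $h^T=0$, then $N(h)\leq C\norm h_{H^1}$ and $\Lambda_h(\lambda)=0$.
\end{lemma}
\begin{proof}
One integration by parts yields
\[
\Lambda_h(\varphi)=-\int_\Omega\bigl(\ip{d\varphi}W+(n-1)\varphi\tau\bigr)\dd v
+\int_\Sigma\xi(\varphi)\dd\sigma,
\]
and the bound follows from \eqref{eq:tangential}. Since
$W=\divg(h-\tau\gb)$, and $\tau=h_{\nu\nu}$ on $\Sigma$, a second
integration by parts gives
\[
-\int_\Omega\ip{d\lambda}W\dd v
=(n-1)\int_\Omega\lambda\tau\dd v-\int_\Sigma\xi(\lambda)\dd\sigma.
\]
Thus $\Lambda_h(\lambda)=0$.
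\end{proof}

\subsection{The divergence gauge and the quadratic form}
The next lemma is the H\"older version of \cite[Proposition~11]{bm}.

\begin{lemma}\label{lem:slice}
If $\norm{g-\gb}_{C^{2,\alpha}}$ is small, then some $C^{3,\alpha}$
diffeomorphism $\phi$ of $\Omega$ with $\phi|_\Sigma=\id$ makes
$h=\phi^*g-\gb$ divergence-free, and
$\norm h_{C^{2,\alpha}}\leq C\norm{g-\gb}_{C^{2,\alpha}}$.
\end{lemma}
\begin{proof}
For a small $C^{3,\alpha}$ vector field $Z$ vanishing on $\Sigma$, the map
$F_Z(x)=(x+Z(x))/\abs{x+Z(x)}$ is a diffeomorphism of $\Omega$ fixing
$\Sigma$. The map $(Z,g)\mapsto\divg_{F_Z^*\gb}g$ is smooth from
$C^{3,\alpha}\times C^{2,\alpha}$ to $C^{1,\alpha}$, and its derivative in
$Z$ at $(0,\gb)$ is the isomorphism $-L$. The implicit function theorem
gives $Z$ with $\divg_{F_Z^*\gb}g=0$ and
$\norm Z_{C^{3,\alpha}}\leq C\norm{g-\gb}_{C^{2,\alpha}}$.
Take $\phi=F_Z^{-1}$, so that $h=\phi^*(g-F_Z^*\gb)$.
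\end{proof}

On metrics $g=\gb+h$ with $h^T=0$, consider the Brendle--Marques functional
\[
\cD(g)=\int_\Omega\lambda\bigl(R(g)-n(n-1)\bigr)\dd v
+\int_\Sigma\lambda(2-h_{\nu\nu})\bigl(H(g)-H(\gb)\bigr)\dd\sigma.
\]
Its first variation at $\gb$ is $\Lambda_h(\lambda)=0$. Define $Q$ by
$D^2\cD(\gb)[h,h]=-2Q(h)$. An explicit formula for $Q$ on caps is given
in \cite[Theorem~10]{bm}, but the following qualitative statement is all
we need.

\begin{lemma}\label{lem:expansion}
For $h\in C^2$ with $h^T=0$, one has $\abs{Q(h)}\leq C\norm h_{H^1}^2$.
If also $\norm h_{C^1}\leq1/2$, then
\begin{equation}\label{eq:expansion}
\abs{\cD(\gb+h)+Q(h)}\leq C\norm h_{C^1}\norm h_{H^1}^2.
\end{equation}
\end{lemma}
\begin{proof}
Insert \eqref{eq:R} and \eqref{eq:H} into $\cD$, and integrate
$\lambda\divg V$ by parts. The linear terms add up to zero. The terms of
order at least three are $O(\norm h_{C^1})(\abs h^2+\abs{\nabla h}^2)$ in
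$\Omega$ and $O(\norm h_{C^1})\abs h^2$ on $\Sigma$. The trace theorem
then gives \eqref{eq:expansion}.

The interior quadratic terms involve only $h$ and $\nabla h$. On $\Sigma$,
the quadratic terms containing a normal derivative cancel. Indeed, those
in $V_2(h)(\nu)$ are
\[
h_{\nu\nu}\nabla_\nu h_{aa}-h_{\nu a}\nabla_\nu h_{\nu a}
+h_{\nu a}\nabla_\nu h_{\nu a}=h_{\nu\nu}\nabla_\nu h_{aa},
\]
while $(2-h_{\nu\nu})(H(g)-H(\gb))$ contributes
$-h_{\nu\nu}\nabla_\nu h_{aa}$. The remaining boundary terms are bounded
by \eqref{eq:tangential} and the trace theorem.
\end{proof}

\section{The Hessian on the hemisphere}\label{sec:hemisphere}

\subsection{The Stokes gauge}
\begin{lemma}\label{lem:stokes}
Let $w$ be a smooth symmetric tensor on $M$ that vanishes near $\Gamma$.
There are a vector field $X$ and a function $p$, both smooth up to
$\Gamma$, such that $k=w+\Lie_X\gb$ satisfies
\begin{equation}\label{eq:stokes}
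\tr k=0,\qquad \divg k=dp\quad\hbox{in }M,\qquad
k(\nu,\cdot)=p\,\gb(\nu,\cdot)\quad\hbox{on }\Gamma.
\end{equation}
Moreover, $\Delta p=\DR(w)$.
\end{lemma}
\begin{proof}
\textit{Step 1: Existence.}
Here $w$ may be any $L^2$ tensor. Let $\mathcal V$ be the space of $H^1$
vector fields on $M$ that are $L^2$-orthogonal to the Killing fields of
$\Sph^n$. By \eqref{eq:korn}, $\norm{\Lie_X\gb}_{L^2}$ is an equivalent
Hilbert norm on $\mathcal V$. The map $\divg:\mathcal V\to L^2(M)$ is
onto: take the gradient of a solution of the Dirichlet problem for
$\Delta$ and subtract a Killing field. Hence $\norm{w+\Lie_X\gb}_{L^2}$
has a unique minimizer among the fields $X\in\mathcal V$ with
$2\divg X=-\tr w$.

For this minimizer, $k=w+\Lie_X\gb$ is trace-free, and the functional
$U\mapsto\int_M\ip k{\nabla U}\dd v$ vanishes on divergence-free $H^1$
fields. It therefore factors through $\divg$, which gives a unique
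$p\in L^2(M)$ with
\begin{equation}\label{eq:weak-stokes}
\int_M\ip{k-p\gb}{\nabla U}\dd v=0\qquad\hbox{for all }U\in H^1(M).
\end{equation}
The linear conditions $\tr k=0$ and \eqref{eq:weak-stokes} determine
$(X,p)\in\mathcal V\times L^2$ uniquely. Thus $w\mapsto(X,p)$ is linear,
is bounded by the closed graph theorem, and commutes with the group
$SO(n)$ of rotations of $M$.

\textit{Step 2: Regularity.}
Equation \eqref{eq:weak-stokes} gives $\divg k=dp$ in distributions.
Since $\tr k=0$ and $\DR(\Lie_X\gb)=0$,
\[
\Delta p=\divg\divg k=\DR(k)=\DR(w),\qquad LX=\nabla p-\divg w.
\]
So $p$ and $X$ are smooth in the interior. Near $\Gamma$ they satisfy
\begin{equation}\label{eq:collar}
\divg X=0,\qquad \Delta X+(n-1)X=\nabla p.
\end{equation}
Use polar coordinates with $\lambda=\cos r$. Because $w$ is smooth,
equivariance shows that all iterated Lie derivatives of $(X,p)$ along
generators of $SO(n)$ lie in $H^1\times L^2$. Hence the case $j=0$ of the
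following statement holds near $\Gamma$: all angular derivatives of
$\partial_r^iX$ for $i\leq j+1$, and of $\partial_r^ip$ for $i\leq j$,
lie in $L^2$.

Assume the statement for some $j$. Applying $\partial_r^{j+1}$ to the
first equation in \eqref{eq:collar} controls the radial component of
$\partial_r^{j+2}X$, with all its angular derivatives. Now apply
$\partial_r^j$ to the second equation. Its angular components control the
other components of $\partial_r^{j+2}X$, and its radial component controls
$\partial_r^{j+1}p$. By induction, $X$ and $p$ are smooth up to $\Gamma$.
Integrating \eqref{eq:weak-stokes} by parts gives the boundary condition
in \eqref{eq:stokes}.
\end{proof}

\subsection{A sum of squares}
Following \cite{bmn}, define for metrics on $M$
\[
\cF(g)=\int_M\lambda\bigl(R(g)-n(n-1)\bigr)\dd v+2\area(\Gamma,g).
\]
On $\Gamma$ we have $\lambda=0$ and $\nabla\lambda=-\nu$. Hence every
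smooth symmetric tensor $S$ satisfies
\begin{equation}\label{eq:parts}
\int_M\lambda\divg\divg S\dd v
=-\int_M\lambda\tr S\dd v+\int_\Gamma S_{\nu\nu}\dd\sigma.
\end{equation}
With $S=h-\tau\gb$, this gives
$\int_M\lambda\,\DR(h)\dd v=-\int_\Gamma\tr h^T\dd\sigma$, which cancels
the first variation of the area term. So $\gb$ is a critical point of
$\cF$.

\begin{proposition}\label{prop:squares}
If smooth $k$ and $p$ satisfy \eqref{eq:stokes}, then
\begin{equation}\label{eq:squares}
D^2\cF(\gb)[k,k]=-\frac12\int_M\lambda
\bigl(\abs{\nabla k}^2+2\abs k^2+3np^2\bigr)\dd v
-\int_M\lambda p\,\Delta p\dd v.
\end{equation}
\end{proposition}
\begin{proof}
Write $(k^2)_{ij}=k_{il}k_{jl}$. Since $\tr k=0$ and $\divg k=dp$,
\[
\divg(k^2)_i=k_{il}\nabla_lp+k_{jl}\nabla_jk_{il},\qquad
V_2(k)=\divg\bigl(\tfrac12\abs k^2\gb-k^2\bigr).
\]
Thus \eqref{eq:variations} reads
\begin{equation}\label{eq:second-k}
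\DDR(k,k)=2(n-1)\abs k^2-\tfrac12\abs{\nabla k}^2
+\nabla_ik_{jl}\nabla_jk_{il}+\divg\divg\bigl(\abs k^2\gb-2k^2\bigr).
\end{equation}
On the unit sphere,
$\nabla_i\nabla_jk_{il}=\nabla_j(\divg k)_l+nk_{jl}$ for trace-free $k$.
Consequently,
\begin{align*}
\divg\divg(k^2)&=\nabla_ik_{jl}\nabla_jk_{il}+n\abs k^2
+2\ip k{\Hess p}+\abs{dp}^2,\\
\divg\divg(pk)&=\ip k{\Hess p}+2\abs{dp}^2+p\Delta p,\\
\divg\divg(p^2\gb)&=2\abs{dp}^2+2p\Delta p.
\end{align*}
Combining these with coefficients $1$, $-2$, and $3/2$ gives
\[
\nabla_ik_{jl}\nabla_jk_{il}
=\divg\divg\bigl(k^2-2pk+\tfrac32p^2\gb\bigr)-n\abs k^2-p\Delta p.
\]
Substituting in \eqref{eq:second-k}, we obtain
\[
\DDR(k,k)=(n-2)\abs k^2-\tfrac12\abs{\nabla k}^2-p\Delta p+\divg\divg S,
\qquad S=\abs k^2\gb-k^2-2pk+\tfrac32p^2\gb.
\]
On $\Gamma$, conditions \eqref{eq:stokes} give $k_{\nu\nu}=p$,
$k_{\nu a}=0$, and $\tr k^T=-p$. Therefore
\[
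\tr S=(n-1)\abs k^2+\tfrac32np^2\quad\hbox{in }M,\qquad
S_{\nu\nu}=\abs{k^T}^2-\tfrac12p^2\quad\hbox{on }\Gamma,
\]
and
\[
2\frac{d^2}{dt^2}\Big|_{t=0}\area(\Gamma,\gb+tk)
=\int_\Gamma\Bigl(\tfrac12(\tr k^T)^2-\abs{k^T}^2\Bigr)\dd\sigma
=-\int_\Gamma S_{\nu\nu}\dd\sigma.
\]
This cancels the boundary term in \eqref{eq:parts}, and the interior terms
add up to \eqref{eq:squares}.
\end{proof}

\section{Coercivity in divergence gauge}\label{sec:coercive}
For a symmetric tensor $w\in H^1(\Omega)$, set
\[
Pw=w+\Lie_Z\gb,\qquad\hbox{where}\quad LZ=-\divg w,\quad Z|_\Sigma=0.
\]
Then $\divg Pw=0$ and $(Pw)^T=w^T$. The map $P$ preserves smoothness, and
it is bounded on $H^1$ by \eqref{eq:dirichlet}.

\subsection{Comparison of the two Hessians}
\begin{proposition}\label{prop:identity}
Let $w$ be smooth with compact support in the interior of $\Omega$, and
put $h=Pw=w+\Lie_Z\gb$. Extend $w$ by zero, let $k=w+\Lie_X\gb$ and $p$
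be any smooth solution of \eqref{eq:stokes}, and put
\begin{gather*}
Y=X-Z\quad\hbox{in }\Omega,\qquad f=\ip X\nu\quad\hbox{on }\Gamma,\\
E=\int_M\lambda\bigl(\abs{\nabla k}^2+2\abs k^2+3np^2\bigr)\dd v,\qquad
J=\int_\Gamma\bigl(\abs{\nabla_\Gamma f}^2-(n-1)f^2\bigr)\dd\sigma.
\end{gather*}
Then
\begin{equation}\label{eq:identity}
Q(h)=\frac14E+J+\Lambda_h\Bigl(\frac12\lambda p-\divg(\lambda Y)\Bigr),
\qquad \int_\Gamma f\dd\sigma=\frac{\Lambda_h(1)}{2(n-1)}.
\end{equation}
\end{proposition}
\begin{proof}
Since $\gb$ is critical for both $\cD$ and $\cF$, each Hessian can be
computed along any path in the domain of the functional with the required
initial velocity. If $\psi_t$ is the flow of a vector field $U$, the path
$g_t=\psi_t^*(\gb+tw)$ has velocity $w+\Lie_U\gb$, and
$R(g_t)=R(\gb+tw)\circ\psi_t$. Hence
\begin{equation}\label{eq:path}
\partial_tR(g_t)\big|_{t=0}=\DR(w),\qquad
\partial_t^2R(g_t)\big|_{t=0}=\DDR(w,w)+2U\bigl(\DR(w)\bigr).
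\end{equation}

First take $U=Z$ on $\Omega$. The flow fixes $\Sigma$ and $w$ vanishes
near $\Sigma$, so $g_t^T=\gb^T$ and $H(g_t)=H(\gb)$. It follows that
\begin{equation}\label{eq:Lambda-w}
\Lambda_h(\varphi)=\int_\Omega\varphi\,\DR(w)\dd v,
\end{equation}
and that
\[
-2Q(h)=\int_\Omega\lambda\Bigl(\DDR(w,w)+2Z\bigl(\DR(w)\bigr)\Bigr)\dd v.
\]

Next take $U=X$, extended smoothly to $\Sph^n$, and restrict $g_t$ to
$M$. For small $t$, $\area(\Gamma,g_t)$ is the round area of
$\psi_t(\Gamma)$. Its second derivative at $t=0$ is $J$, by the second
variation formula for the totally geodesic equator. Thus
\[
D^2\cF(\gb)[k,k]
=\int_\Omega\lambda\Bigl(\DDR(w,w)+2X\bigl(\DR(w)\bigr)\Bigr)\dd v+2J.
\]
Subtract the last two formulas, integrate by parts, and use
\eqref{eq:Lambda-w}:
\[
Q(h)=-\frac12D^2\cF(\gb)[k,k]+J-\Lambda_h\bigl(\divg(\lambda Y)\bigr).
\]
Proposition~\ref{prop:squares} and $\Delta p=\DR(w)$ now give the first
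identity in \eqref{eq:identity}. For the second, $\tr k=0$ and
\eqref{eq:variations} yield
\[
\int_\Gamma f\dd\sigma=\int_M\divg X\dd v=-\frac12\int_\Omega\tr w\dd v
=\frac1{2(n-1)}\int_\Omega\DR(w)\dd v.\qedhere
\]
\end{proof}

\subsection{The coercive estimate}
\begin{theorem}\label{thm:coercive}
There are $\kappa>0$ and $C<\infty$ such that every $h\in C^2(\Omega)$
with $\divg h=0$ and $h^T=0$ satisfies
\begin{equation}\label{eq:coercive}
\kappa\norm h_{H^1}^2\leq Q(h)+CN(h)^2.
\end{equation}
\end{theorem}
\begin{proof}
\textit{Step 1: Reduction to compact support.}
By the inverse trace theorem, there is $Z\in H^2(\Omega)$ with $Z=0$ and
$\nabla_\nu Z=\xi+\frac12h_{\nu\nu}\nu$ on $\Sigma$. All components of
$\Lie_Z\gb$ and $h$ then agree on $\Sigma$. Thus $w=h-\Lie_Z\gb$ lies in
$H^1_0(\Omega)$, and $Pw=h$. Approximate $w$ in $H^1$ by smooth tensors
$w_j$ with compact support in the interior. Then $Pw_j\to h$ in $H^1$,
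and both sides of \eqref{eq:coercive} converge by Lemmas~\ref{lem:static}
and~\ref{lem:expansion}. We may therefore assume that $h$ is as in
Proposition~\ref{prop:identity}, with $(X,p)$ given by
Lemma~\ref{lem:stokes}.

\textit{Step 2: Estimates in terms of $E$.}
Fix a closed collar $A$ of $\Sigma$ on the outer side of $\Omega$,
contained in $\{\lambda>0\}$. It is connected because $\Sigma$ is. Since
$\lambda$ has a positive lower bound on $\Omega\cup A$ and $dp=\divg k$,
\[
\norm k_{H^1(\Omega\cup A)}^2+\norm p_{H^1(\Omega)}^2\leq CE.
\]
On $A$ we have $\Lie_X\gb=k$. Subtracting a Killing field from $X$ changes
neither $k$ nor $p$, so by \eqref{eq:korn} we may assume
$\norm X_{H^2(A)}^2\leq CE$. The field $Y=X-Z$ satisfies
\[
\Lie_Y\gb=k-h,\qquad LY=\divg k\quad\hbox{in }\Omega,\qquad
Y=X\quad\hbox{on }\Sigma.
\]
By \eqref{eq:dirichlet} and the trace theorem on $A$,
\begin{equation}\label{eq:h-by-E}
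\norm Y_{H^2(\Omega)}^2\leq CE,\qquad\hbox{and hence}\qquad
\norm h_{H^1(\Omega)}^2\leq CE.
\end{equation}

\textit{Step 3: Conclusion.}
By Step~2, the term $\Lambda_h(\frac12\lambda p-\divg(\lambda Y))$ in
\eqref{eq:identity} has absolute value at most $CN(h)E^{1/2}$. The first
nonzero eigenvalue of $-\Delta_\Gamma$ is $n-1$, so
\[
J\geq-\frac{n-1}{\area(\Gamma,\gb)}\Bigl(\int_\Gamma f\dd\sigma\Bigr)^2
\geq-CN(h)^2,
\]
where we used the second identity in \eqref{eq:identity}. Therefore
\[
Q(h)\geq\frac14E-CN(h)E^{1/2}-CN(h)^2\geq\frac18E-CN(h)^2,
\]
and \eqref{eq:h-by-E} gives \eqref{eq:coercive}.
\end{proof}

\section{Proof of local rigidity}\label{sec:nonlinear}
It remains to bound $N(h)$. For an admissible metric the curvature defects
are nonnegative, so $\cD$ controls them.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:domain}]
Conditions \eqref{eq:admissible} are preserved by diffeomorphisms that fix
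$\Sigma$ pointwise. By Lemma~\ref{lem:slice}, it suffices to show that
$h=0$ whenever $g=\gb+h$ is admissible, $\divg h=0$, and
$\eta=\norm h_{C^2}$ is small.

Put $\rho=R(g)-n(n-1)$ and $\beta=H(g)-H(\gb)$. Then
$0\leq\rho\leq C\eta$ and $0\leq\beta\leq C\eta$. Since
$\min_\Omega\lambda>0$ and $2-h_{\nu\nu}\geq1$, we have $\cD(g)\geq0$ and
\[
\norm\rho_{L^2(\Omega)}^2+\norm\beta_{L^2(\Sigma)}^2\leq C\eta\,\cD(g).
\]
The expansions \eqref{eq:R} and \eqref{eq:H} give
\[
\abs{\rho-\DR(h)}\leq C\eta\bigl(\abs h+\abs{\nabla h}\bigr),\qquad
\abs{\beta-\DHg(h)}\leq C\eta\abs h.
\]
Hence, by the definition of $N$ and the trace theorem,
\[
N(h)^2\leq C\bigl(\norm{\DR(h)}_{L^2(\Omega)}^2
+\norm{\DHg(h)}_{L^2(\Sigma)}^2\bigr)
\leq C\eta\,\cD(g)+C\eta^2\norm h_{H^1}^2.
\]
Combining this with Theorem~\ref{thm:coercive} and \eqref{eq:expansion},
we obtain
\[
\kappa\norm h_{H^1}^2\leq Q(h)+CN(h)^2
\leq-(1-C\eta)\,\cD(g)+C\eta\norm h_{H^1}^2.
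\]
If $C\eta<\min\{1,\kappa\}$, this forces $h=0$.
\end{proof}

\begin{thebibliography}{99}
\raggedright

\bibitem{adn}
S.~Agmon, A.~Douglis, and L.~Nirenberg,
\emph{Estimates near the boundary for solutions of elliptic partial
differential equations satisfying general boundary conditions. II},
Comm. Pure Appl. Math. \textbf{17} (1964), 35--92.

\bibitem{bf}
F.~Boyer and P.~Fabrie,
\emph{Mathematical Tools for the Study of the Incompressible
Navier--Stokes Equations and Related Models},
Applied Mathematical Sciences, vol.~183, Springer, New York, 2013.

\bibitem{bm}
S.~Brendle and F.~C.~Marques,
\emph{Scalar curvature rigidity of geodesic balls in $\Sph^n$},
J. Differential Geom. \textbf{88} (2011), no.~3, 379--394.

\bibitem{bmn}
S.~Brendle, F.~C.~Marques, and A.~Neves,
\emph{Deformations of the hemisphere that increase scalar curvature},
Invent. Math. \textbf{185} (2011), no.~1, 175--197.

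\bibitem{cmt}
G.~Cox, P.~Miao, and L.-F.~Tam,
\emph{Remarks on a scalar curvature rigidity theorem of Brendle and Marques},
Asian J. Math. \textbf{17} (2013), no.~3, 457--470.

\bibitem{fm}
A.~E.~Fischer and J.~E.~Marsden,
\emph{Deformations of the scalar curvature},
Duke Math. J. \textbf{42} (1975), no.~3, 519--547.

\bibitem{gw}
L.~Gong and J.~Wei,
\emph{Sharp local scalar-curvature rigidity of spherical caps},
arXiv:2610.29579 (2026).

\bibitem{miaotam}
P.~Miao and L.-F.~Tam,
\emph{Scalar curvature rigidity with a volume constraint},
Comm. Anal. Geom. \textbf{20} (2012), no.~1, 1--30.

\bibitem{nitsche}
J.~A.~Nitsche,
\emph{On Korn's second inequality},
RAIRO Anal. Num\'er. \textbf{15} (1981), no.~3, 237--248.

\bibitem{zhangzhao}
Y.~Zhang and B.~Zhao,
\emph{Scalar curvature rigidity of small spherical caps with arbitrary fill-ins},
arXiv:2610.18413 (2026).

\end{thebibliography}
\end{document}
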